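# On the Number of Solutions of Pumped Word Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pumped equation has the form $s_0u_1^ks_1\cdots u_m^ks_m=t_0v_1^kt_1\cdots v_n^kt_n$, where the words $s_i,t_i,u_i,v_i$ are fixed and the exponent $k$ ranges over the nonnegative integers. We show that such an equation holds either for all $k$ or for at most nine values of $k$, and that it holds for all $k$ as soon as it holds for $k=1,\ldots,8$. The best previous bound was $m+n$, and it was open whether there is a bound independent of $m$ and $n$. As a consequence, a bounded language given by a linear set with $d$ periods has a test set of size at most $8^d$, whatever its alphabet.

## 1 Introduction

Iterating a loop in the run of a transducer repeats several factors of the output, all the same number of times. Comparing two such outputs leads to an equation

$$s_0u_1^ks_1\cdots u_m^ks_m=t_0v_1^kt_1\cdots v_n^kt_n \tag{1}$$

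for every $k\ge0$. One would like to know how many of these equations have to be checked before all the others follow. The question arises in the study of finite-valued transducers [2, 12]. It is also a basic quantitative instance of Ehrenfeucht's compactness property, by which every system of word equations in finitely many unknowns is equivalent to a finite subsystem [1, 3].

Kortelainen [8] proved that the values $k=0,\ldots,m+n+2$ suffice. Saarela [14] showed that any $m+n$ values do. To our knowledge, this is the best general bound so far. Constant bounds are known for special shapes of (1). The equation $x_0^k=x_1^k\cdots x_n^k$ was studied by Hakala and Kortelainen [4]. Holub [5] showed that $k=2,3,4$ suffice for it, and Saarela [15] that any three positive values do. Holub and Kortelainen [6] proved that three consecutive values suffice for (1) in two cases:

- the values are at least $2$, and $n=1$;
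- the values are positive, and on each side the primitive roots of the repeated words have a common length.

They left open whether a number of values independent of $m$ and $n$ suffices in general.

We answer this question affirmatively: any nine positive values suffice, and so do any eight consecutive positive values. We do not determine the optimal constant. An example shows that four values are not enough.

Our result is in the spirit of an idea of Löbel, Luttenberger and Seidl [9], who build on [10] in order to decide balancedness of tree-to-word transducers. They summarize a language by its longest common suffix together with a *maximal extension*, which is found by comparison with infinite periodic words. The extension is infinite if the words involved commute, and short otherwise. For this reason a few pumped words determine the summary of all of them.

A similar dichotomy, for prefixes, appears in our proof. Each side of (1) is compared with $p^\omega$, where $p$ is the primitive root of the first repeated word. The side splits into a head, which follows $p^\omega$ for all $k$, and a remainder. We show that the remainder extends the match substantially only for exceptional $k$. If the equation has enough solutions, the two heads must therefore grow at the same rate, and they can be cancelled.

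In [9] a pumping tree repeats only two factors. Here arbitrarily many short repeated factors may cooperate to imitate $p^\omega$. To control them we look at the highest points of a word under a zero-sum weighting, for three exponents at once. That technique is due to Saarela [15] and was developed further by Nowotka and Saarela [13]. Our addition is a way of iterating it on mere *prefixes* of $p^\omega$, such that the same three exponents serve in every round.

Section 2 fixes notation. Section 3 derives the main theorem from a bound on the extension, and Section 4 establishes that bound. The proof of its central lemma is given in the appendix.

## 2 Preliminaries

We write $\mathbb N$ for the positive integers and $\mathbb N_0$ for $\mathbb N\cup\{0\}$. Positions in a word are numbered from $1$, and $w[t]$ is the letter of $w$ at position $t$. The longest common prefix of two finite or infinite words is $\mathrm{lcp}(v,w)$, and $z^\omega$ stands for $zzz\cdots$.

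**Periodic words.** A nonempty word is *primitive* if it is not a proper power. Every nonempty word is a power of a unique primitive word, its *primitive root*. Two nonempty words commute iff they have the same primitive root. If $p$ is primitive, the periods of $p^\omega$ are exactly the multiples of $|p|$. See [11] for these facts. We need the following standard dichotomy.

**Lemma 1.** *Let $p$ be primitive, let $z$ be nonempty, and let $wz$ be a prefix of $p^\omega$. If $|p|$ divides $|z|$, then $wz^\omega=p^\omega$. Otherwise $|\mathrm{lcp}(wz^\omega,p^\omega)|<|wz|+|p|$.*

*Proof.* The first claim is clear. Suppose that the two infinite words agree on $|wz|+|p|$ letters. Then the factors of $p^\omega$ of length $|p|$ that follow positions $|w|$ and $|wz|$ coincide. So $|z|$ is a period of $p^\omega$, and $|p|$ divides $|z|$. ∎

**Pumped words.** A *pumped word* $U$ is a finite sequence of *items*. An item is a letter or a *loop* $[z]$, where $z$ is a nonempty word. The *length* of the loop is $|z|$. For $k\in\mathbb N_0$, the *value* $U(k)$ is obtained by replacing every loop $[z]$ with $z^k$. Thus $|U(k)|$ is an affine function of $k$ whose slope is the total length of the loops. An ordinary word is regarded as a pumped word without loops.

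A *pumped equation* $U=V$ is a pair of pumped words. Its *solutions* are the numbers $k\in\mathbb N_0$ with $U(k)=V(k)$.

**Definition 2.** Let $p$ be primitive. The *$p$-head* of $U$ is the longest initial sequence $H$ of items of $U$ such that $H(1)$ is a prefix of $p^\omega$ and $|p|$ divides the length of every loop of $H$. The *rate* $r_p(U)\in\mathbb N_0$ is the total length of the loops of $H$, divided by $|p|$.

A prefix of $p^\omega$ remains one if a factor of length divisible by $|p|$ is repeated or deleted. Hence, for every $k\in\mathbb N_0$,

$$H(k)\text{ is a prefix of }p^\omega\quad\text{and}\quad |H(k)|=|H(0)|+r_p(U)\,|p|\,k. \tag{2}$$

## 3 Solutions of pumped equations

We reduce an equation by removing the heads of its two sides. This is possible whenever their rates agree.

**Proposition 3.** *If $r_p(U)=r_p(V)>0$ for some primitive $p$, then $U=V$ has the same solutions as a pumped equation with fewer loops.*

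*Proof.* Write $U=HU'$ and $V=H'V'$, where $H$ and $H'$ are the $p$-heads. By (2), the difference $t=|H'(k)|-|H(k)|$ does not depend on $k$. By symmetry we may assume $t\ge0$. Let $w$ be the factor of $p^\omega$ of length $t$ that follows position $|H(0)|$. As $|H(k)|\equiv|H(0)|\pmod{|p|}$, we have $H'(k)=H(k)w$ for all $k\in\mathbb N_0$. So $U=V$ has the same solutions as $U'=wV'$. The latter equation lacks the loops of $H$, of which there is at least one. ∎

To show that the rates agree, we count how many periods of $p^\omega$ a value matches. Section 4 selects, depending only on $p$, one residue class of positions modulo $|p|$. Its elements are called *anchors*. Let $A_U(k)$ be the number of anchors among the positions of $\mathrm{lcp}(U(k),p^\omega)$.

By Theorem 13 below, there is an integer $c_U$ such that the *excess*

$$e_U(k)=A_U(k)-r_p(U)\,k-c_U$$

is nonnegative for all $k\in\mathbb N$, and such that **no** positive integers $k_1<k_2<k_3$ satisfy

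$$e_U(k_1)\ge1,\qquad e_U(k_2)\ge2,\qquad e_U(k_3)\ge2+\frac{k_3-k_2}{k_2-1}. \tag{3}$$

Call a set *large* if it consists of nine positive integers or of eight consecutive positive integers.

**Proposition 4.** *If all elements of a large set $K$ are solutions of $U=V$, then $r_p(U)=r_p(V)$ for every primitive $p$.*

*Proof.* Suppose not, say $r_p(V)>r_p(U)$. Let $k_1<\cdots<k_N$ be the elements of $K$, and put

$$g(k)=(r_p(V)-r_p(U))\,k+c_V-c_U .$$

This function is integer-valued and has slope at least $1$. For $k\in K$ we have $A_U(k)=A_V(k)$, so $g(k)=e_U(k)-e_V(k)$. Therefore $e_U(k)\ge g(k)$ and $e_V(k)\ge-g(k)$ on $K$.

If $g(k_{N-2})\ge1$, then $g(k_{N-1})\ge2$ and $g(k_N)\ge2+(k_N-k_{N-1})$. The three largest elements of $K$ would then satisfy (3) for $U$. Hence $g(k_{N-2})\le0$, and

$$e_V(k_j)\ge k_{N-2}-k_j\qquad\text{for all }j\le N-2 .$$

First let $K$ consist of eight consecutive integers. Then $e_V(k_j)\ge3$ for $j\le3$, and $k_3-k_2=1$. So $(k_1,k_2,k_3)$ satisfies (3) for $V$, a contradiction.

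Now let $N=9$. Then $e_V(k_j)\ge3$ for $j\le4$. Since $(k_2,k_3,k_4)$ does not satisfy (3) for $V$, we must have $k_4-k_3>k_3-1$. But then

$$e_V(k_3)\ge3+(k_4-k_3)\ge3+k_3>2+\frac{k_3-k_2}{k_2-1}.$$

So $(k_1,k_2,k_3)$ satisfies (3) for $V$, again a contradiction. ∎

The two propositions combine to give our main theorem.

**Theorem 5.** *If a pumped equation holds for nine positive values of $k$, or for eight consecutive positive values, then it holds for all $k\in\mathbb N_0$. In particular, its solution set is either $\mathbb N_0$ or has at most nine elements.*

*Proof.* We use induction on the number of loops. If there are none, neither side depends on $k$.

Otherwise, as long as both sides begin with a letter, these letters coincide and we delete them. When this stops, one side begins with a loop. For if not, one side would be empty and the other would begin with a letter, and there would be no solution.

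Say that $U$ begins with $[z]$, and let $p$ be the primitive root of $z$. Then $r_p(U)>0$, and Proposition 4 gives $r_p(V)=r_p(U)$. Proposition 3 and the induction hypothesis finish the proof. ∎

**Example 6.** A finite solution set can have four elements. Let $w=ababa$ and $E=[ab][a][ba]$. Karhumäki and Plandowski [7] used the fact that $E(k)=w^k$ for $k=0,1,2$. For $k\ge3$ the word $E(k)$ contains $aaa$, so it is not a power of $w$.

Fix $l\ge3$ and consider

$$w^k\,E(k)\,w^l=w^l\,E(k)\,w^k .$$

This holds for $k=l$. For $k\ne l$ it says that $E(k)$ commutes with $w^{|k-l|}$, that is, that $E(k)$ is a power of the primitive word $w$. The solution set is thus $\{0,1,2,l\}$.

Theorem 5 extends to several independent exponents. Recall that $T\subseteq L$ is a *test set* for a language $L$ if any two morphisms into a free monoid that agree on $T$ also agree on $L$.

**Corollary 7.** *Let $w_1,\ldots,w_n$ be words, let $\mathbf c,\mathbf v_1,\ldots,\mathbf v_d\in\mathbb N_0^n$, and let*

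$$L=\{w_1^{i_1}\cdots w_n^{i_n}\mid (i_1,\ldots,i_n)=\mathbf c+k_1\mathbf v_1+\cdots+k_d\mathbf v_d,\ \ k_1,\ldots,k_d\in\mathbb N_0\}.$$

*The at most $8^d$ words obtained for $k_1,\ldots,k_d\in\{1,\ldots,8\}$ form a test set for $L$.*

*Proof.* Take two morphisms that agree on these words. If all parameters except $k_j$ are fixed, their agreement is a pumped equation in $k_j$. By Theorem 5 and induction on $j$, they agree for all parameters in $\mathbb N_0^j\times\{1,\ldots,8\}^{d-j}$. ∎

## 4 Extending the periodic head of a pumped word

Fix a primitive word $p$ and put $P=|p|$. It remains to define the anchors and to bound the excess. We proceed in three steps.

1. We thin out the positions of $p^\omega$ until one position per period is left (Definition 8).
2. We show that a pumped word that follows $p^\omega$ for three exponents cannot, for the middle exponent, reach an anchor after the first copy of a loop whose length is not a multiple of $P$ (Lemma 11).
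3. We combine this with Lemma 1 to treat pumped words that leave $p^\omega$ at different places for different exponents (Theorem 13).

**Anchors.** A nonempty set $C\subseteq\mathbb N$ is *periodic* if $t\in C\Leftrightarrow t+P\in C$ for all $t\in\mathbb N$. Its *density* and its *discrepancy* are

$$\delta_C=\frac{|C\cap\{1,\ldots,P\}|}{P},\qquad \Phi_C(t)=|C\cap\{1,\ldots,t\}|-\delta_C\,t .$$

The function $\Phi_C$ has period $P$. For periodic sets $M$ and $C$, let $M{\downarrow}C$ be the set of those $t\in M$ at which $\Phi_C$ attains its maximum over $M$. This set is again periodic. By a *residue class* we always mean the set of all positive integers with a given residue modulo some divisor $d$ of $P$.

**Definition 8.** Start with $M=\mathbb N$. As long as $M$ is not a residue class modulo $P$, replace $M$ by $M{\downarrow}C$, where $C$ is chosen as follows.

- **(A)** If $M$ is not a residue class, let $C=M$.
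- **(B)** If $M$ is a residue class modulo $d<P$, let $j$ be least with $p^\omega[j]\ne p^\omega[j+d]$. Let $C$ consist of all $t\equiv j\pmod d$ with $p^\omega[t]=p^\omega[j]$.

The elements of the final set are the *anchors*.

**Lemma 9.** *The procedure of Definition 8 is well defined and terminates.*

*Proof.* The number $j$ in (B) exists because $d$ is not a period of $p^\omega$. There are only finitely many periodic sets. So it suffices to show that $\Phi_C$ is never constant on $M$, since then every round shrinks $M$.

In (A), consecutive elements $t<t'$ of $M$ satisfy $\Phi_M(t')-\Phi_M(t)=1-\delta_M(t'-t)$. If all these differences vanished, the periodic set $M$ would be equally spaced, hence a residue class.

In (B), $C$ is a nonempty proper subset of a residue class modulo $d$, so $0<\delta_Cd<1$. The difference $\Phi_C(t+d)-\Phi_C(t)$ equals $-\delta_Cd$ or $1-\delta_Cd$, and is therefore nonzero. ∎

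**Example 10.** Let $p=ababba$. The first round uses (B) with $d=j=1$, so $C$ is the set of positions carrying $a$. On $1,\ldots,6$ the function $\Phi_C$ takes the values $\frac12,0,\frac12,0,-\frac12,0$. The new set $M$ consists of the positions congruent to $1$ or $3$ modulo $6$. The second round uses (A), with $\Phi_M(1)=\frac23$ and $\Phi_M(3)=1$. The anchors are thus $3,9,15,\ldots$

**Lemma 11.** *Let $1\le k_1<k_2<k_3$, and let $E$ be a pumped word such that $E(k_1)$, $E(k_2)$ and $E(k_3)$ are prefixes of $p^\omega$. Let $[z]$ be a loop of $E$. If some position of $E(k_2)$ after the first copy of $z$ produced by this loop is an anchor, then $P$ divides $|z|$.*

The proof is in the appendix. Its idea is to mark the letters of $E$ that produce the positions of the current set $M$ in $E(k_2)$. Counting marks gives a lower bound on the discrepancy which is affine in $k$ and exact for $k_2$. If this bound reaches the maximal discrepancy for $k_2$, it must be constant in $k$, since it cannot exceed the maximum for $k_1$ or $k_3$. So a mark that survives a round for $k_2$ also survives it for $k_1$ and $k_3$.

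**Example 12.** The hypothesis of three positive exponents cannot be weakened. For $p=ababa$ and $E=[ab][a][ba]\,p$, the values $E(0)$, $E(1)$ and $E(2)$ are prefixes of $p^\omega$. The final $p$ contains an anchor, but no loop has length divisible by $5$.

On the other hand, Lemma 11 contains Saarela's theorem [15]. Suppose that $x_0^k=x_1^k\cdots x_n^k$ for three positive $k$, with all $x_i$ nonempty. Apply the lemma to $[x_1]\cdots[x_n]\,p$, where $p$ is the primitive root of $x_0$. Every $|x_i|$ is then a multiple of $P$, so every $x_i$ is a power of $p$.

**Bounding the excess.** We can now prove the statement used in Section 3.

**Theorem 13.** *For every pumped word $U$ there is an integer $c_U$ such that $e_U(k)=A_U(k)-r_p(U)k-c_U$ is nonnegative for all $k\in\mathbb N$, and no positive integers $k_1<k_2<k_3$ satisfy (3).*

*Proof.* Let $H$ be the $p$-head of $U$, let $r=r_p(U)$, and put $\lambda(k)=|\mathrm{lcp}(U(k),p^\omega)|$.

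Suppose first that one of the following holds:

- $U=H$;
- $H$ is followed by a letter;
- $H$ is followed by a loop $[q]$, and $H(1)q$ is not a prefix of $p^\omega$.

By (2) and the maximality of $H$, the number $\lambda(k)-|H(k)|$ is then the same for all $k\ge1$. Any $P$ consecutive positions contain exactly one anchor, so $A_U(k)-rk$ is constant. With this constant as $c_U$, the excess is zero throughout.

In the remaining case, $H$ is followed by a loop $[q]$, and $H(k)q$ is a prefix of $p^\omega$ for all $k$. By the maximality of $H$, $P$ does not divide $|q|$. Put $a(k)=|H(k)q|$, and let $b(k)$ be the least anchor greater than $a(k)$. By (2), $b(k)-a(k)$ is a constant between $1$ and $P$.

Choose $c_U$ such that there are $rk+c_U$ anchors up to position $a(k)$. For $k\ge1$ we have $\lambda(k)\ge a(k)$, so $e_U(k)\ge0$. Moreover, $e_U(k)\ge1$ implies $\lambda(k)\ge b(k)+(e_U(k)-1)P$.

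Assume that $k_1<k_2<k_3$ satisfy (3). Then

$$\lambda(k_1)\ge b(k_1),\qquad \lambda(k_2)\ge b(k_2)+P,\qquad \lambda(k_3)\ge b(k_3)+P+P\,\frac{k_3-k_2}{k_2-1}. \tag{4}$$

Call a pumped word *admissible* if it begins with $H[q]$ and its values at $k_1,k_2,k_3$ are prefixes of $p^\omega$.

*Step 1: $H[q]$ is admissible.* If $H(k_3)q^{k_3}$ were not a prefix of $p^\omega$, Lemma 1 would give

$$\lambda(k_3)=|\mathrm{lcp}(H(k_3)q^\omega,p^\omega)|<a(k_3)+P,$$

contrary to (4). Since $|H(k)|$ is constant modulo $P$, the word $H(k)q^k$ is a prefix of $p^\omega$ for all $k\le k_3$.

*Step 2: every admissible $E$ satisfies*

$$\lambda(k_1)>|E(k_1)|\qquad\text{and}\qquad\lambda(k_i)>|E(k_i)|+P\quad(i=2,3). \tag{5}$$

Lemma 11, applied to the loop $[q]$, gives $|E(k_2)|<b(k_2)$. The function $|E(k)|-a(k)$ is affine with some slope $\beta\ge0$. It is nonnegative at $k=1$ and less than $P$ at $k=k_2$. Hence $\beta<P/(k_2-1)$. The function $|E(k)|-b(k)$ has the same slope and is negative at $k_2$. Therefore

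$$|E(k_1)|<b(k_1)\qquad\text{and}\qquad|E(k_3)|<b(k_3)+P\,\frac{k_3-k_2}{k_2-1}.$$

Now (5) follows from (4).

*Step 3: $U$ is admissible.* Let $F$ be an admissible proper initial sequence of items of $U$. We show that $F$ stays admissible when the next item is appended. If that item is a letter, this is immediate from (5).

So let the next item be a loop $[z]$. For every prefix $y$ of the word $z^{k_1}$ and every $i$, the word $F(k_i)y$ is a prefix of $U(k_i)$. Adding one letter at a time and applying (5), we find that each such $Fy$ is admissible. In particular, $F(k_1)z^{k_1}$ is a prefix of $p^\omega$, and $Fz$ is admissible.

For $i=2,3$, (5) applied to $Fz$ gives $\lambda(k_i)>|F(k_i)z|+P$. If $F(k_i)z^{k_i}$ were not a prefix of $p^\omega$, Lemma 1 would give

$$\lambda(k_i)=|\mathrm{lcp}(F(k_i)z^\omega,p^\omega)|<|F(k_i)z|+P .$$

So $F[z]$ is admissible. By induction, starting from Step 1, $U$ is admissible.

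Finally, (5) for $E=U$ says that $\lambda(k_1)>|U(k_1)|$, which is impossible. ∎

## 5 Conclusion

A fixed number of exponents determines whether a pumped equation holds identically, however many factors are repeated. The largest possible size of a finite solution set lies between four and nine. Its exact value remains open.

The result has no counterpart in free groups. There, the iterated commutator of $a_1^{k-k_1},\ldots,a_r^{k-k_r}$, for distinct generators $a_i$, is trivial precisely for $k\in\{k_1,\ldots,k_r\}$.

Our argument depends on one exponent lying between two others. It gives no bound for arbitrary independent systems of word equations, whose solutions need not be arranged along a line.

## A Appendix

Throughout, $E$ and $k_1<k_2<k_3$ are as in Lemma 11, and $K=\{k_1,k_2,k_3\}$. Note that $k_2\ge2$.

### A.1 Markings

Besides the ordinary loops, now called *full*, we use *short* loops $[z]^-$ with value $z^{k-1}$. To *unroll* a full loop $[z]$ is to replace it by $z[z]^-$ or by $[z]^-z$, where the extra copy of $z$ is written out as letters. A *form* of $E$ arises by unrolling some of the loops of $E$. Short loops are never unrolled. Every form has the value $E(k)$ for all $k\ge1$.

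The *sites* of a form are the occurrences of letters written in it, inside or outside loops, ordered from left to right. Every position of $E(k)$ stems from exactly one site.

A *marking* consists of a form and a set of *marked* sites, none of which lies in a short loop. A position is marked if it stems from a marked site. The marking *represents* a periodic set $M$ if

- the marked positions of $E(k_2)$ are exactly its positions that lie in $M$, and
- all marked positions of $E(k_1)$ and of $E(k_3)$ lie in $M$.

A *counter* for a periodic set $C$ is a further set of sites, called *counted*, with the following property. Let $n_k(t)$ be the number of positions up to and including $t$ in $E(k)$ that stem from counted sites. Then, for every $k\in K$ and every marked position $t$ of $E(k)$,

$$n_k(t)\le|C\cap\{1,\ldots,t\}|,\qquad\text{with equality if }k=k_2 .$$

If a marking represents $M$, then its marked sites form a counter for $M$.

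**Lemma 14.** *Suppose that a marking represents $M$ and has a counter for $C$. Put $\mu=\max_{t\in M}\Phi_C(t)$ and $\varphi_k(t)=n_k(t)-\delta_Ct$.*

1. *Some marking represents $M{\downarrow}C$.*
2. *If $M{\downarrow}C=M$, then $\varphi_k(t)=\mu$ for every $k\in K$ and every marked position $t$ of $E(k)$.*

*Proof.* For $k\in K$ and a marked position $t$ of $E(k)$ we have $t\in M$ and

$$\varphi_k(t)\le\Phi_C(t)\le\mu. \tag{6}$$

The first inequality is an equality for $k=k_2$. So $\varphi_k(t)=\mu$ implies $t\in M{\downarrow}C$, and for $k=k_2$ the converse holds too.

Define the *gain* of a full loop $[z]$ as the number of its counted sites minus $\delta_C|z|$. Passing from a position in one copy of $z$ to the same position in the next copy changes $\varphi_k$ by the gain. The *leading copy* is the last copy if the gain is positive, and the first copy otherwise.

For a marked site $x$, let $t_x(k)$ be the position of $E(k)$ that stems from $x$, taken in the leading copy if $x$ lies in a loop. The prefix of $E(k)$ ending at $t_x(k)$ is the value of a fixed sequence of letters, full loops and short loops. Hence

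$$f_x(k)=\varphi_k(t_x(k))$$

is an affine function of $k\ge1$.

Say that $x$ *survives* if $f_x(k_2)=\mu$. By (6), $f_x(k_1)\le\mu$ and $f_x(k_3)\le\mu$. Since $k_1<k_2<k_3$, a surviving site satisfies $f_x(k)=\mu$ for all $k\in K$.

For claim 1, we build a new marking as follows.

- Outside loops, and in full loops of gain zero, keep the marks on the surviving sites only.
- Unroll every full loop of nonzero gain so that its leading copy is written out. Mark the surviving sites in that copy, and leave the short loop unmarked.

Every position that is marked now was marked before and satisfies $\varphi_k(t)=\mu$. So it lies in $M{\downarrow}C$, for each $k\in K$.

Conversely, let $t\in M{\downarrow}C$ be a position of $E(k_2)$. It stems from a previously marked site $x$, and $\varphi_{k_2}(t)=\mu$. In a loop of nonzero gain, a marked position outside the leading copy has a smaller value of $\varphi_{k_2}$ than the corresponding position in the leading copy. By (6), that value is less than $\mu$. Thus either $t=t_x(k_2)$, or $x$ lies in a loop of gain zero. In both cases $x$ survives and $t$ is still marked. This proves claim 1.

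For claim 2, every marked position $t$ of $E(k_2)$ has $\varphi_{k_2}(t)=\mu$, so every marked site survives. As $k_2\ge2$, every loop containing a marked site has gain zero. Hence $\varphi_k(t)=f_x(k)=\mu$ whenever $k\in K$ and $t$ stems from the marked site $x$. ∎

**Lemma 15.** *Suppose that a marking represents a residue class modulo $d$. Then every loop, full or short, that contains or precedes a marked site is full and has length divisible by $d$.*

*Proof.* Let $M$ be the residue class, and use the marked sites as a counter for $C=M$. We have $\delta_M=1/d$, and $\Phi_M$ has a constant value $\mu$ on $M$. By Lemma 14(2), the $i$-th marked position of $E(k)$, if it exists, is $d(i-\mu)$ for each $k\in K$. So consecutive marked positions have distance $d$, and the first marked position does not depend on $k\in K$.

Suppose that some loop without marked sites precedes a marked site. Let $y$ be the first marked site after this loop. If no marked site precedes the loop, then the first marked position stems from $y$ and grows strictly with $k$, a contradiction.

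Otherwise let $x$ be the last marked site before the loop. The last position stemming from $x$ and the first position stemming from $y$ are consecutive marked positions. Their distance is affine in $k$. Its slope is the total length of the loops lying entirely between $x$ and $y$, which is positive. This is again a contradiction.

Every loop in question therefore contains a marked site, and so it is full. If it is $[z]$, its first two copies in $E(k_2)$ contain marked positions at distance $|z|$. Both lie in $M$, so $d$ divides $|z|$. ∎

### A.2 Proof of Lemma 11

We first show that every set $M$ occurring in Definition 8 is represented by a marking. The set $\mathbb N$ is represented by $E$ with all sites marked. For the inductive step, Lemma 14(1) shows that it suffices to find a counter for $C$.

In case (A) we have $C=M$, and the marked sites form a counter.

In case (B), $M$ is a residue class modulo $d$. Call a site *active* if its item contains or precedes a marked site. By Lemma 15, all loops with active sites are full and have length divisible by $d$. So all positions stemming from a given active site, in all words $E(k)$ with $k\in K$, have the same residue modulo $d$.

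Count an active site if this residue is that of $j$ and its letter is $p^\omega[j]$, with $j$ as in Definition 8. For $k\in K$, the word $E(k)$ is a prefix of $p^\omega$, and every position up to a marked position stems from an active site. Such a position therefore stems from a counted site iff it lies in $C$. So the counted sites form a counter for $C$.

Consequently, some marking represents the set of anchors, which is a residue class modulo $P$. Now let $[z]$ be a loop of $E$, and let $t$ be an anchor in $E(k_2)$ after the first copy of $z$. Then $t$ is marked.

Suppose that $[z]$ is unrolled in this marking. Whether it became $z[z]^-$ or $[z]^-z$, every position after the first copy of $z$ lies in or after the factor produced by the short loop. Short loops contain no marked sites, so the short loop precedes the site of $t$. This contradicts Lemma 15.

Hence $[z]$ is still a full loop, and it contains or precedes the site of $t$. By Lemma 15, $P$ divides $|z|$. ∎
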